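# Supersymmetry for arbitrary invariant ensembles at every Dyson index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Hubbard–Stratonovich transformation and superbosonization express averaged ratios of characteristic polynomials through the characteristic function of an ensemble, by integrals whose dimension does not depend on the matrix size. They are known for β = 1, 2, 4. We prove such a formula for every β > 0, every eigenvalue law with finite moments, and any mixture of advanced and retarded energies. We also give an eigenvalue form with an explicit kernel and no Efetov–Wegner terms. Finally, we determine exactly how many bosonic and fermionic variables are needed to recover the k-point function.

## 1. Previous results

Kieburg, Grönqvist and Guhr [KGG], extending Guhr [G], obtained the generalized Hubbard–Stratonovich transformation for β = 1, 2, 4. Their derivation assumes an analytic characteristic function admitting a Wick rotation. Their final eigenvalue formulas [KGG, §§6–7] contain an unevaluated supergroup integral and unspecified boundary (Efetov–Wegner) terms.

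The superbosonization formula of Littelmann, Sommers and Zirnbauer [LSZ] covers the same three classes; see also [AS]. Kieburg, Sommers and Guhr [KSG] proved the two methods equivalent and removed the restriction on the matrix size. Kieburg [K] found all boundary terms for β = 2. For β = 1, 4, the supergroup integrals or boundary terms have been computed in small sizes [GK, KKG].

For general β there are no supermatrices. The purely bosonic ingredient, the Dunkl–Laplace transform, is known [BF, R, BR]. Averages of products or ratios of characteristic polynomials are known for the classical weights [D, Mat, DL]. Bourgade and Huang [BH] recently used deformed Calogero–Moser equations for such ratios at rational β. I know of no earlier supersymmetric formula for arbitrary ensembles with β outside {1, 2, 4}.

The new results are Theorems A, B and C, and the algebraic identity behind them, Theorem 4.

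## 2. Results

Put θ = β/2 > 0. Let $\Lambda=\mathbb C[\pi_1,\pi_2,\dots]$ be the ring of symmetric functions, with power sums $\pi_k$. Let $P_\lambda,Q_\lambda$ be the dual Jack bases with Macdonald's parameter $1/\theta$. Set
$$[\nu]_\lambda=\prod_{(i,j)\in\lambda}(\nu-\theta(i-1)+j-1),\qquad
J_\theta(u,v)=\sum_{\ell(\lambda)\le l}\frac{P_\lambda(u)Q_\lambda(v)}{[l\theta]_\lambda}\quad(u,v\in\mathbb C^l).$$
Thus $J_\theta$ is the ordinary multivariate Bessel function. A star, as in $P^*_\eta$ or $[\nu]^*_\eta$, means that θ is replaced by 1/θ. We write $\Delta$ for the Vandermonde product and $(c)_k$ for the rising factorial.

**Ensembles.** An *ensemble* is a probability law for $h\in\mathbb R^N$ with all moments finite. Its characteristic function is
$$\Phi(u)=\mathbb E\,J_\theta(u,\mathrm ih),\qquad u\in\mathbb R^N.$$
For β = 1, 2, 4 this is the Fourier transform of the invariant matrix ensemble with eigenvalues $h$.

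A *representative* of Φ is a smooth function φ on some $\mathbb R^M$ with $\Phi(u)=\varphi(\pi_1(u),\dots,\pi_M(u))$. One exists by Glaeser's theorem [Gl], since Φ is smooth and symmetric.

Fix $p,q\ge1$ and put $d=pq$. Let $x\in\mathbb C^p$ with $\varepsilon_i=\operatorname{sgn}\operatorname{Re}x_i\ne0$, and let $y\in\mathbb C^q$. Using principal powers, define
$$Z(x,y)=\mathbb E\prod_{l=1}^N\frac{\prod_{j=1}^q(y_j-\mathrm ih_l)}{\prod_{i=1}^p\big(\varepsilon_i(x_i-\mathrm ih_l)\big)^{\theta}}.$$
The energies are $-\mathrm ix_i$ and $-\mathrm iy_j$, so the signs $\varepsilon_i$ distinguish advanced from retarded factors.

**The operator.** Write $z=(r,s)\in\mathbb C^p\times\mathbb C^q$. Give $z_a$ the weight $m_a=1$ if it is an $r_i$, and $m_a=-1/\theta$ if it is an $s_j$. Put
$$\pi_k(z)=\sum_a m_az_a^k,\qquad S=\prod_a z_a^{m_a},\qquad V=\prod_{i,j}(r_i-s_j).$$
This defines $f(z)$ for $f\in\Lambda$, and the supersymmetric extension $\tilde\varphi(z)=\varphi(\pi_1(z),\dots,\pi_M(z))$. Let
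$$D^\theta_r=\sum_i\partial_{r_i}^2+2\theta\sum_{i<l}\frac{\partial_{r_i}-\partial_{r_l}}{r_i-r_l},\qquad L_0=D_r^\theta-\theta D_s^{1/\theta},\qquad L=L_0-2\sum_{i,j}\frac{\partial_{r_i}+\theta\partial_{s_j}}{r_i-s_j}.$$
With $\kappa=\nu-\theta(p-1)+q-1$, define
$$\mathcal D=\frac1{2^dd!}\sum_{k=0}^d(-1)^k\binom dkL_0^{d-k}L^k,\qquad
\mathcal D_\nu F=(-1)^d\prod_i r_i^q\prod_j s_j^p\cdot S^{-\kappa}\,\mathcal D(S^\kappa F).$$
For the classical β, the operator $\mathcal D$ is due to Kieburg, Kohler and Guhr [KKG], who obtained it by integrating out Grassmann variables.

**The measures.** Assume $N\ge p$. Given numbers $g_{il}>0$ for $1\le l\le i\le p$, start from the empty list $r^{(0)}$ and put
$$r^{(i)}=\operatorname{spec}\big(\operatorname{diag}(r^{(i-1)},0)+\varepsilon_iv_iv_i^T\big),\qquad v_i=(\sqrt{g_{i1}},\dots,\sqrt{g_{ii}})^T.$$
Let $M_x$ be the image under $g\mapsto r^{(p)}$ of the complex measure
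$$\prod_{l\le i}\frac{g_{il}^{a_{il}-1}e^{-\varepsilon_ix_ig_{il}}}{\Gamma(a_{il})}\,dg_{il},\qquad a_{il}=\theta\ \ (l<i),\qquad a_{ii}=\theta(N-i+1).$$
This is a signed version of the β-Wishart recursion of [DEKV]. We integrate only symmetric functions against it.

Let $\omega_R$ be the probability measure on $|s_1|=\dots=|s_q|=R$ with density proportional to $|\Delta(s)|^{4/\beta}$. Put $C_N=\prod_{i=1}^{N-p}(i\theta)_q$.

**Theorem A.** *For every β > 0, $N\ge p$, every ensemble, every representative φ, and all $x,y$ as above,*
$$Z(x,y)=C_N\int M_x(dr)\int\omega_1(ds)\,\prod_js_j^{-N}\,J_{1/\theta}(s,y/\theta)\,(\mathcal D_{N\theta}\tilde\varphi)(r,s).\tag{1}$$
*The function $\mathcal D_{N\theta}\tilde\varphi$ is smooth on $\mathbb R^{p+q}$. In (1) it is replaced by its Taylor polynomial of degree $Nq$ in $s$ at $s=0$; for entire φ this replacement changes nothing. The inner integral has polynomial growth in $r$. For each $r$ it is independent of the representative.*

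No density, analyticity or Wick rotation is assumed. The case $N<p$ reduces to $N=p$ by appending zero eigenvalues, which multiplies $Z$ by an elementary factor.

For the eigenvalue form, put $J_0(z)=J_\theta(-r,x)J_{1/\theta}(s,y/\theta)$ and
$$K(z;x,y)=\frac{(\pi_2(x,y)-L)^d\,[V^2J_0]}{2^dd!},\qquad
\Gamma_l(\nu)=\prod_{i=1}^l\frac{\Gamma(1+i\theta)\,\Gamma(\nu-\theta(i-1))}{\Gamma(1+\theta)}.$$

**Theorem B.** *Let $N\ge p$. Suppose that φ is entire and $|\tilde\varphi(z)|\le Ce^{A|z|_\infty}$; every compactly supported ensemble has such a representative. If $\min_i\operatorname{Re}x_i>A+|y|_1/\theta$, then*
$$Z(x,y)=\frac{(-1)^dC_N}{\Gamma_p(N\theta)}\int_{\mathbb R_+^p}dr\int\omega_R(ds)\,\frac{|\Delta(r)|^\beta}{V^2}\prod_ir_i^{\theta(N-p+1)+q-1}\prod_js_j^{p-N}\;\tilde\varphi(z)\,K(z;x,y),\tag{2}$$
*where, for each $r$, the radius is any $R>\max_ir_i$. There are no boundary terms.*

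The kernel $K$ takes the place of the supergroup integral in [KGG]. It is obtained from ordinary Bessel functions by differentiation. To my knowledge, (2) is new even for β = 1, 4. Its range of $x$ is restricted, whereas (1) holds for all $x$ off the imaginary axes.

For example, when $p=q=1$,
$$\mathcal D_\nu F=\nu F-\frac{rs}{r-s}(\partial_r+\theta\partial_s)F,\qquad K=\big(1-\theta+(x-y)(r-s)\big)e^{-xr+ys/\theta}.$$

As in [KGG], let $R_k(E)=\mathbb E\prod_{l=1}^k\sum_{i=1}^N\delta(E_l-h_i)$.

**Theorem C.**

*(i) Let $\theta=q_0/p_0$ in lowest terms and $(p,q)=(kp_0,kq_0)$. In $Z$, repeat each of $x_1,\dots,x_k$ exactly $p_0$ times and each of $y_1,\dots,y_k$ exactly $q_0$ times. Then, weakly,*
$$R_k(E)=\lim_{\eta\downarrow0}\frac1{(2\pi q_0)^k}\sum_{\varepsilon\in\{\pm1\}^k}\prod_l\varepsilon_l^{Nq_0+1}\;\partial_{y_1}\cdots\partial_{y_k}Z\,\Big|_{x_l=y_l=\mathrm iE_l+\varepsilon_l\eta}.$$
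*Thus (1) gives all correlation functions at every rational β.*

*(ii) Let $N>p$ and $k\geq1$. The function $Z$ determines $R_k$ for all ensembles if and only if $\theta=q_0/p_0$ is rational, $p\ge kp_0$ and $q\ge kq_0$.*

In particular, the sizes $(2k,k)$, $(k,k)$ and $(k,2k)$ used in [KGG] are optimal.

## 3. Quoted facts

The following hold in $l$ ordinary variables.

**(F1) Jack polynomials** [M, VI.10]. The $P_\lambda$ with $\ell(\lambda)>l$ vanish, and the others form a basis of the symmetric polynomials. The rule $P_{\lambda+(1^l)}=u_1\cdots u_lP_\lambda$ extends this to a basis of symmetric Laurent polynomials, indexed by nonincreasing $\lambda\in\mathbb Z^l$. One has $P_\lambda(1/u)=P_{(-\lambda_l,\dots,-\lambda_1)}(u)$. For such λ we put
$$[\nu]_\lambda=\prod_i\frac{\Gamma(\nu-\theta(i-1)+\lambda_i)}{\Gamma(\nu-\theta(i-1))}.$$
This basis is orthogonal for the probability density proportional to $|\Delta|^{2\theta}$ on the unit torus. For a partition λ, the mean of $P_\lambda(1/u)Q_\lambda(u)$ is $[l\theta]_\lambda/[(l-1)\theta+1]_\lambda$.

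In Λ, the Cauchy identity is
$$\sum_\lambda P_\lambda\otimes Q_\lambda=\exp\Big(\theta\sum_{k\geq1}\pi_k\otimes\pi_k/k\Big).$$
The substitution $\pi_k\mapsto X$ sends $P_\lambda$ to a nonzero multiple of $[\theta X]_\lambda$. Also $P_\lambda(z)=0$ if $\lambda_{p+1}>q$ [SV1].

**(F2) Dunkl operators** [dJ, R]. The operators $T_i=\partial_i+\theta\sum_{j\ne i}(u_i-u_j)^{-1}(1-\sigma_{ij})$ commute and are skew-symmetric for $|\Delta|^{2\theta}du$. They satisfy $[\sum T_j^2,u_i]=2T_i$, and $\sum T_j^2=D^\theta$ on symmetric functions.

The function $J_\theta$ is entire. It satisfies $g(T)J_\theta(\cdot,v)=g(v)J_\theta(\cdot,v)$ for symmetric polynomials $g$, and
$$|J_\theta(u,v)|\le\sqrt{l!}\,\exp\max_{\sigma\in S_l}\operatorname{Re}\sum_iu_{\sigma(i)}v_i.$$

**(F3) Laplace transform** [BF, BR]. For $\operatorname{Re}\nu>\theta(l-1)$ and $\operatorname{Re}x_i>0$,
$$\int_{\mathbb R_+^l}P_\lambda(u)\,J_\theta(-u,x)\prod_iu_i^{\nu-\theta(l-1)-1}\frac{|\Delta(u)|^{2\theta}du}{\Gamma_l(\nu)}=[\nu]_\lambda P_\lambda(1/x)\prod_ix_i^{-\nu}.$$
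Shifting ν extends this to $\lambda\in\mathbb Z^l$ when $\operatorname{Re}\nu$ is large.

**(F4) The β-Wishart law** [DEKV, Theorem 3]. For $x_i>0$, the measure $M_x$ agrees on symmetric functions with the measure in (F3), with $l=p$ and $\nu=N\theta$. By analytic continuation, the same holds for $\operatorname{Re}x_i>0$ on functions of polynomial growth.

## 4. The operator $\mathcal D$

### 4.1 Action on power sums

Put $\nabla_a=m_a^{-1}\partial_a$ and $B(f,g)=\sum_a m_a\nabla_af\,\nabla_ag$. Then
$$L=\sum_am_a\nabla_a^2+2\theta\sum_{a<b}m_am_b\frac{\nabla_a-\nabla_b}{z_a-z_b},\qquad L(fg)=fLg+gLf+2B(f,g).$$
For a function ψ of one variable write $\hat\psi=\sum m_a\psi(z_a)$. Both weights satisfy $1-\theta m_a^2=(1-\theta)m_a$. Therefore
$$B(\hat\psi_1,\hat\psi_2)=\widehat{\psi_1'\psi_2'},\qquad L\hat\psi=(1-\theta)\widehat{\psi''}+\theta\sum_{a,b}m_am_b\frac{\psi'(z_a)-\psi'(z_b)}{z_a-z_b},\tag{3}$$
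where the diagonal quotients mean $\psi''(z_a)$.

Take for ψ the integer powers and the logarithm. This shows that $L$ preserves
$$\mathcal M_\kappa=S^\kappa\,\mathbb C[\pi_k(z):k\in\mathbb Z],$$
and acts on it by formulas in which $p,q$ enter only through $\pi_0=p-q/\theta$. So identities can be transferred from $q=0$, an idea of Sergeev and Veselov [SV1, SV2].

Define $\Omega_\nu:\Lambda\to\Lambda$ by $\Omega_\nu P_\lambda=[\nu]_\lambda P_\lambda$.

**Lemma 1.** *Let $f\in\Lambda$ be homogeneous of degree $k$, acting as multiplication by $f(z)$. Then $\operatorname{ad}_L^{k+1}f=0$, and*
$$\frac{(-1)^k}{2^kk!}(\operatorname{ad}_L^kf)\,S^{-\nu}=S^{-\nu}\,(\Omega_\nu f)(1/z).\tag{4}$$

*Proof.* First let $q=0$. By (F2), $\exp(t\operatorname{ad}_L/2)f=f(z+tT)$ on symmetric functions. Hence $\operatorname{ad}_L^{k+1}f=0$, and the operator in (4) is $f(-T)$. Applying $f(-T)$ to (F3) with $\lambda=0$ gives (4) for large ν. Since (4) is polynomial in ν after division by $S^{-\nu}$, it holds for all ν.

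Now consider general $(p,q)$. By (3), identity (4) asserts the vanishing of a polynomial in the $\pi_j$, $j\in\mathbb Z$, whose coefficients do not depend on $(p,q)$. So does the assertion that $\operatorname{ad}_L^{k+1}f$ kills a given monomial in the $\pi_j$.

These polynomials vanish for $q=0$ and every $p$. There $\pi_0=p$, and any finitely many other $\pi_j$ are algebraically independent once $p$ is large. So the polynomials are zero. Finally, $\pi_1,\dots,\pi_{p+q}$ are local coordinates at a generic point, so a differential operator killing all monomials in them is zero. ∎

### 4.2 Nilpotency

Let $W=S_p\times S_q$ and $\mathcal R=\mathbb C[z]^W$. Among differential operators with rational coefficients, consider two algebras:

- $\mathcal U$, generated by $\mathcal R$ and $L_0$;
- $\mathcal A$, generated by the $\pi_k$, $k\ge1$, and $L$.

Let $T_a$ denote the Dunkl operators with parameter θ in $r$ and parameter 1/θ in $s$. On $W$-invariant functions, $L_0=\sum T_a^2/m_a$. As in Lemma 1, a homogeneous $g\in\mathcal R$ of degree $k$ satisfies
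$$\operatorname{ad}_{L_0}^{k+1}g=0,\qquad \operatorname{ad}_{L_0}^kg=2^kk!\,g(T/m).\tag{5}$$

**Lemma 2.** *The set $\mathcal U_V=\bigcup_kV^{-k}\mathcal U$ is an algebra containing $\mathcal A$. The principal symbol of each of its elements lies in $\mathbb C[z,\xi][V^{-1}]$.*

*Proof.* For $X\in\mathcal U$ we have the finite expansion $XV^{-1}=\sum_jV^{-j-1}\operatorname{ad}_V^jX$. So $\mathcal U_V$ is an algebra.

The operator $V(L-L_0)$ is a $W$-invariant polynomial vector field. It is therefore an $\mathcal R$-combination of the fields $\sum r_i^k\partial_{r_i}$ and $\sum s_j^k\partial_{s_j}$. Modulo $\mathcal R$, these are multiples of $[L_0,\sum r_i^{k+1}]$ and $[L_0,\sum s_j^{k+1}]$. Hence $L\in\mathcal U_V$.

On invariant functions, any element of $\mathcal U$ equals $\sum c_\alpha(z)T^\alpha$ with polynomial $c_\alpha$: move the polynomials to the left and the permutations to the right. There $T^\alpha$ acts as $\partial^\alpha$ plus terms of lower order. This proves the claim on symbols. ∎

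Put $\delta(X)=L_0X-XL$, so that $\mathcal D=\delta^d(1)/(2^dd!)$. The next lemma is a form of the shift-operator construction of Berest and Chalykh [BC]. We include a proof.

**Lemma 3.** *We have $\delta^{d+1}(1)=0$. The operator $\mathcal D$ has order $d$ and principal symbol $V(\xi/m)/V(z)$.*

*Proof.* Since $L=L_0-2B(\log V,\cdot)$, we have $V^{-1}LV=L_0+v$ for a function $v$. Hence $\delta(XV^{-1})=([L_0,X]-Xv)V^{-1}$. So $\delta^k(1)$ has order at most $k$, and the same order-$k$ part as $(\operatorname{ad}_{L_0}^kV)V^{-1}$. With (5), this gives the symbol of $\mathcal D$.

Let $Y=\delta^{d+1}(1)$. By continuity in θ we may assume $\theta\ne1$. Work near a generic point of a hyperplane $r_i=s_j$. Use the coordinate $t=r_i-s_j$, together with coordinates $t'$ consisting of $\theta r_i-s_j$ and the remaining $z_a$. Then $\partial_{r_i}+\theta\partial_{s_j}=(1-\theta)\partial_t$, and
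$$L=(1-\theta)(\partial_t^2-2t^{-1}\partial_t)+L'+2B(g,\cdot).$$
Here $L'$ has constant coefficients and involves only $t'$. The function $g$ is $\theta\sum m_am_b\log(z_a-z_b)$, summed over all pairs except $(r_i,s_j)$.

Let $\mathcal Q$ be the algebra of holomorphic germs with $\partial_tf=0$ on $t=0$. Direct differentiation shows $g\in\mathcal Q$. The form $B$ has no mixed $t,t'$ terms, so $B(g,\cdot)$ preserves $\mathcal Q$. Also $(\partial_t^2-2t^{-1}\partial_t)t^k=k(k-3)t^{k-2}$. Thus $L$ preserves $\mathcal Q$.

The coefficients of $L_0$ are holomorphic at our point, so $Y$ maps $\mathcal Q$ to holomorphic germs. The operator $t\partial_t-1$ maps all holomorphic germs into $\mathcal Q$. Therefore $Y\circ(t\partial_t-1)$ has holomorphic coefficients, and the principal symbol $\sigma(Y)$ has at most a simple pole on $t=0$.

By Lemma 2, $V\sigma(Y)$ is then a polynomial. But $Y$ is homogeneous of degree $-2d-2$ and has order at most $d+1$. If $Y\ne0$, this polynomial has degree $d+\operatorname{ord}Y-2d-2<0$ in $z$, which is impossible. ∎

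### 4.3 A Fourier automorphism

In $2\times2$ matrices of differential operators put
$$\mathbf e=\tfrac12\pi_2I,\qquad\mathbf f=-\tfrac12\operatorname{diag}(L_0,L),\qquad
\mathbf h=[\mathbf e,\mathbf f]=\Big(\sum z_a\partial_a\Big)I+\tfrac14\operatorname{diag}\big(L_0(\pi_2),L(\pi_2)\big).$$
The last matrix is constant, so these form an $\mathfrak{sl}_2$-triple. It acts on matrices by commutators. The matrices lying in finite-dimensional submodules form an algebra, on which
$$\boldsymbol\tau=e^{\operatorname{ad}\mathbf f}e^{-\operatorname{ad}\mathbf e}e^{\operatorname{ad}\mathbf f}$$
is an automorphism. If $v_0$ is a highest weight vector of weight $k$ in this algebra and $v_j=(\operatorname{ad}\mathbf f)^jv_0/j!$, then
$$\boldsymbol\tau v_j=(-1)^jv_{k-j}.\tag{6}$$

Place $\mathcal U$ in the upper left corner and $\mathcal A$ in the lower right corner. By (5) and Lemma 1, $\boldsymbol\tau$ restricts to automorphisms $\tau_0$ of $\mathcal U$ and τ of $\mathcal A$. By (6),
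$$\tau_0(g)=g(-T/m)\quad(g\in\mathcal R),\qquad\tau_0(L_0)=\pi_2,$$
and $\tau(f)$ is the operator in (4).

The matrix unit $\iota=e_{12}$ commutes with $\mathbf e$. It has weight $d$, because $L_0(\pi_2)-L(\pi_2)=4d$. By Lemma 3 it generates a finite-dimensional module, and (6) gives $\boldsymbol\tau^{-1}\iota=\mathcal D\iota$.

Given $X\in\mathcal A$, Lemma 2 provides $k$ and $Y\in\mathcal U$ with $V^k\tau(X)=Y$. As a matrix identity this reads $(V^ke_{11})\,\iota\,(\tau(X)e_{22})=(Ye_{11})\,\iota$. Applying $\boldsymbol\tau^{-1}$ gives
$$\tau_0^{-1}(V^k)\,\mathcal D\,X=\tau_0^{-1}(Y)\,\mathcal D.\tag{7}$$

## 5. The algebraic identity

Let $\mathcal R_\pm$ be the ring of $W$-invariant Laurent polynomials. Define
$$\Omega^B_\nu P_\mu(r)=[\nu]_\mu P_\mu(r),\qquad\Omega_\nu^FP^*_\eta(s)=(-\theta)^{|\eta|}[-\nu/\theta]^*_\eta\,P^*_\eta(s).$$
For a partition η the second eigenvalue equals $[\nu]_{\eta'}$, where $\eta'$ is the conjugate partition. For nonreal ν, the operator $\Omega^B_\nu\Omega^F_\nu$ is invertible on both $\mathcal R$ and $\mathcal R_\pm$.

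**Theorem 4.** *For all θ > 0, $\nu\in\mathbb C$ and $f\in\Lambda$, we have $\mathcal D_\nu f\in\mathcal R$ and*
$$\Omega^B_\nu\Omega^F_\nu\,\mathcal D_\nu f=[\nu]_{(q^p)}\,(\Omega_\nu f)(z).\tag{8}$$

*Proof.* Everything is polynomial in ν, so we may assume that ν is not real.

*Step 1: an intertwining relation.* Put
$$\rho=S^\kappa\prod_i r_i^{-q}\prod_j s_j^{-p}=\prod_ir_i^{\nu-\theta(p-1)-1}\prod_js_j^{-\nu/\theta-(q-1)/\theta-1}.$$
On the $\mathcal U$-module $\rho\mathcal R_\pm$ define
$$\mathcal L(\rho g)=S^{-\nu}\,(\Omega^B_\nu\Omega^F_\nu g)(1/z).$$
We claim that $\mathcal LX=\tau_0(X)\mathcal L$ for $X\in\mathcal U$. It suffices to check the generators, and the two groups of variables can be treated separately.

In $r$, for large $\operatorname{Re}\nu$, the map $\mathcal L$ is the transform (F3). By (F2) it turns multiplication by $g$ into $g(-T)$. Integration by parts shows that it turns $D^\theta$ into multiplication by the sum of squares. On each Laurent polynomial these identities are rational in ν, so they hold for all nonreal ν.

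In $s$, use the same identities with parameters $(1/\theta,-\nu/\theta)$, and evaluate the transform at $-s/\theta$. This proves the claim.

Now $\mathcal D$ maps $\mathcal M_\kappa$ into $\rho\mathcal R_\pm$, so we may put $\mathcal F=\mathcal L\mathcal D$ on $\mathcal M_\kappa$. Applying $\mathcal L$ to (7) gives $V^k\mathcal FX=Y\mathcal F=V^k\tau(X)\mathcal F$. Hence
$$\mathcal FX=\tau(X)\mathcal F\qquad(X\in\mathcal A).\tag{9}$$

*Step 2: $\mathcal D_\nu1$ is constant.* Put
$$\partial=\sum\partial_a,\qquad E_2=\sum z_a^2\partial_a,\qquad\gamma=1-\theta+\theta\pi_0=\nu-\kappa.$$
By (3), $[L,\pi_1]=2\partial$ and $[L,\pi_3]=6X_1$, where $X_1=E_2+\gamma\pi_1$. Put $X_2=\frac14[L,X_1]$. Formula (6) gives $\tau(\partial)=\pi_1$ and $\tau(X_2)=-X_1$.

We have $X_1S^\kappa=\nu\pi_1S^\kappa$. By (3), $LS^\kappa=\chi S^\kappa$, where
$$\chi=\kappa\big((\kappa-1+\theta)\pi_{-2}-\theta\pi_{-1}^2\big),\qquad E_2\chi=-2\kappa(\kappa-\gamma)\pi_{-1}.$$
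Therefore
$$4X_2S^\kappa=(2\nu\kappa\pi_{-1}-E_2\chi)S^\kappa=4\kappa^2\pi_{-1}S^\kappa=4\kappa\,\partial S^\kappa.$$
Applying (9) to $X_2-\kappa\partial$ gives $(E_2+\nu\pi_1)\mathcal FS^\kappa=0$.

Write $\mathcal FS^\kappa=S^{-\nu}g(1/z)$, where $g\in\mathcal R_\pm$ is homogeneous of degree 0. The last equation says $\partial g=0$. A translation-invariant Laurent polynomial has no poles, so $g$ is constant. Hence $\mathcal D_\nu1$ is a constant $b(\nu)$, and $\mathcal FS^\kappa=(-1)^db(\nu)S^{-\nu}$.

*Step 3: general $f$.* By (9) and (4),
$$\mathcal F(fS^\kappa)=\tau(f)\,\mathcal FS^\kappa=(-1)^db(\nu)\,S^{-\nu}(\Omega_\nu f)(1/z).$$
The left side is $(-1)^d\mathcal L(\rho\,\mathcal D_\nu f)$. This proves (8) with $b(\nu)$ in place of $[\nu]_{(q^p)}$. Inverting $\Omega^B_\nu\Omega^F_\nu$ shows that $\mathcal D_\nu f\in\mathcal R$.

*Step 4: the constant.* Substituting $\xi_a=\kappa m_a/z_a$ in the symbol from Lemma 3 shows that $b$ is a monic polynomial of degree $d$.

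The functions $\pi_1,\dots,\pi_{p+q}$ are algebraically independent, but become dependent on $r_1=0$ and on $s_1=0$. Taking a product of powers of two such relations, and using $W$-symmetry, we find a nonzero $f(z)$ divisible by $\prod r_i^q\prod s_j^p$. Consequently some $P_\lambda(z)$ has a nonzero component along a product $P_\mu(r)P^*_\eta(s)$ with $\mu\supseteq(q^p)$ and $\eta'\supseteq(q^p)$.

Take this component in Step 3 with $f=P_\lambda$. It shows that $[\nu]_{(q^p)}^2$ divides $b(\nu)[\nu]_\lambda$. For irrational θ the zeros of $[\nu]_\lambda$ are simple, so $[\nu]_{(q^p)}$ divides $b$. Both are monic of degree $d$, so they are equal. Continuity in θ finishes the proof. ∎

**Corollary 5.**

*(a) For smooth φ, $\mathcal D_\nu\tilde\varphi=\sum_{|\alpha|\le d}c_\alpha\,\widetilde{\partial^\alpha\varphi}$, with coefficients $c_\alpha\in\mathcal R$ independent of φ.*

*(b) The operator $\mathcal D$ has order at most $q$ in each $\partial_{r_i}$.*

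*Proof.* (a) The chain rule gives this formula with rational $c_\alpha$. Apply it to monomials φ, use $\mathcal D_\nu f\in\mathcal R$, and induct on $|\alpha|$.

(b) Let $a\,\partial_{r_1}^k$ be the top term in $\partial_{r_1}$, where the operator $a\neq0$ involves only the other derivatives. The coefficients of $\mathcal D$ are invariant under simultaneous translation of all variables. So they are regular at generic points of $r_1=0$.

Suppose $k>q$, and put $S'=S/r_1$. The coefficient of $r_1^{q-k}$ in $\mathcal D_\nu f$ must vanish, which gives
$$\kappa(\kappa-1)\cdots(\kappa-k+1)\,a(S'^\kappa f)\big|_{r_1=0}=0\qquad(f\in\Lambda).$$
Take κ nonreal. The power sums supply local coordinates on $r_1=0$, so $a$ vanishes there. Translation invariance gives $a=0$, a contradiction. ∎

## 6. Proof of Theorem A

Put $\nu=N\theta$. Both sides of (1) are polynomial in $y$, so assume all $y_j\ne0$. Let $\Psi\varphi(r)$ be $C_N$ times the inner integral in (1). Terms of degree greater than $Nq$ in $s$ contribute nothing to it, by rotation invariance of $\omega_1$. Corollary 5(a) gives the asserted smoothness, and a finite expansion
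$$\Psi\varphi(r)=\sum_\alpha e_\alpha(r)\,(\partial^\alpha\varphi)\big(\pi_1(r,0),\dots,\pi_M(r,0)\big)\tag{10}$$
with symmetric polynomials $e_\alpha$.

*Step 1: the bosonic integral.* The trace norm gives $|r^{(p)}|_1\le\sum g_{il}$. So $|M_x|$ integrates $e^{c|r|_1}$ whenever $c<c_x:=\min_i|\operatorname{Re}x_i|$. We claim that
$$\int P_\mu\,dM_x=[\nu]_\mu P_\mu(1/x)\prod_i(\varepsilon_ix_i)^{-\nu}.\tag{11}$$

A symmetric polynomial in $r^{(i)}$ is a polynomial in $r^{(i-1)}$ and the $\varepsilon_ig_{il}$. It is invariant under permutations of the pairs $(r_l^{(i-1)},g_{il})$, $l<i$. Integrating $(\varepsilon_ig_{il})^k$ gives $(\varepsilon_ix_i)^{-a_{il}}(a_{il})_k\,x_i^{-k}$, and $\sum_la_{il}=\nu$.

Integrate successively for $i=p,\dots,1$. The left side of (11) becomes $\prod(\varepsilon_ix_i)^{-\nu}$ times a polynomial in $1/x$ that does not depend on the signs. For $x_i>0$, (F4) and (F3) identify this polynomial. This proves (11).

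*Step 2: the fermionic integral.* Put
$$c_N=\prod_{i=1}^N(i\theta)_q=\theta^{Nq}\prod_{j=1}^q\big(1+(j-1)/\theta\big)_N=C_N\,[\nu]_{(q^p)}.$$
We claim that
$$c_N\int\prod_js_j^{-N}J_{1/\theta}(s,y/\theta)P_\eta^*(s)\,\omega_1(ds)=[\nu]_{\eta'}P^*_\eta(1/y)\prod_jy_j^N.\tag{12}$$
If $\eta_1>N$, the right side is zero, and so is the left side by orthogonality. Otherwise $\prod s_j^{-N}P^*_\eta(s)=P^*_\zeta(1/s)$ with $\zeta_j=N-\eta_{q+1-j}$. By (F1) the integral equals
$$P^*_\zeta(y/\theta)\Big/\prod_j\big(1+(j-1)/\theta\big)_{N-\eta_j}.$$
Multiplying by $c_N$ gives (12).

For $f\in\Lambda$, regarded as a polynomial in the power sums, (8) and (12) now give
$$\Omega^B_\nu\Psi f=(\Omega_\nu f)(r,1/y)\prod_jy_j^N.\tag{13}$$
Combining this with (11),
$$\int\Psi P_\lambda\,dM_x=[\nu]_\lambda P_\lambda(1/x,1/y)\prod_i(\varepsilon_ix_i)^{-\nu}\prod_jy_j^N.\tag{14}$$

*Step 3: reduction to $M=N$.* We may assume $M\ge N$. In $N$ ordinary variables each $\pi_k$ is a polynomial $n_k(\pi_1,\dots,\pi_N)$. For $t\in\mathbb R^N$ put $\varphi^\flat(t)=\varphi(t,n_{N+1}(t),\dots,n_M(t))$.

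If φ is a polynomial, then $\varphi-\varphi^\flat$ is a combination of the $P_\lambda$ with $\ell(\lambda)>N$. For these, $[N\theta]_\lambda=0$. Since $N\ge p$, the operator $\Omega^B_\nu$ is invertible on symmetric polynomials in $r$. So (13) gives $\Psi\varphi=\Psi\varphi^\flat$.

The point in (10) is the vector of power sums of $(r,0,\dots,0)\in\mathbb R^N$. Both $\Psi\varphi(r)$ and $\Psi\varphi^\flat(r)$ therefore depend only on a finite jet of φ at that point. Hence they agree for all smooth φ. From now on $M=N$, and $\pi=(\pi_1,\dots,\pi_N)$.

*Step 4: a single configuration.* By symmetry in $u$, there is a function $\varphi_h(t)$, entire in $(t,h)$, with $\varphi_h(\pi(u))=J_\theta(u,\mathrm ih)$. For each α there is a constant $C$ such that
$$|(\partial^\alpha\varphi_h)(\pi(u))|\le C(1+|u|)^C(1+|h|)^Ce^{|u|_1|\operatorname{Im}h|_\infty}\qquad(u\in\mathbb R^N,\ h\in\mathbb C^N).\tag{15}$$

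To see this, recall Ostrowski's bound. If two monic polynomials of degree $N$ have coefficients bounded by $b\ge1$ and differing by at most $\epsilon$, their roots can be matched to within $O(b\,\epsilon^{1/N})$. So every complex $t$ within distance $c(1+|u|)^{-C}(1+|h|)^{-N}$ of $\pi(u)$ equals $\pi(u')$ for some $u'$ with $|u'-u|\le(1+|h|)^{-1}$. For such $t$, (F2) bounds $|\varphi_h(t)|$ by $Ce^{|u|_1|\operatorname{Im}h|_\infty}$. Cauchy's estimate gives (15).

By (10) and (15), the function $I(h)=\int\Psi\varphi_h\,dM_x$ is holomorphic in the tube $|\operatorname{Im}h|_\infty<c_x$. Its Taylor coefficients at 0 may be computed under the integral. By the series for $J_\theta$ and (14), its Taylor series is
$$\prod_i(\varepsilon_ix_i)^{-\nu}\prod_jy_j^N\sum_\lambda P_\lambda(1/x,1/y)\,Q_\lambda(\mathrm ih).$$
By the Cauchy identity, this is the Taylor series of the product inside the expectation defining $Z$. That product is holomorphic in the same tube. Hence it equals $I(h)$ for all real $h$.

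*Step 5: averaging.* By (15) and the moment assumption, we may differentiate $\varphi(\pi(u))=\mathbb E\,\varphi_h(\pi(u))$ under the expectation. Where the $u_i$ are distinct, π is a local diffeomorphism, so
$$(\partial^\alpha\varphi)(\pi(u))=\mathbb E\,(\partial^\alpha\varphi_h)(\pi(u)).$$
Both sides are continuous, so this holds for all $u\in\mathbb R^N$. By (10), $\Psi\varphi=\mathbb E\,\Psi\varphi_h$. This function is independent of the representative, and has polynomial growth by (15). Fubini's theorem and Step 4 give (1). ∎

## 7. Proof of Theorem B

For a compactly supported ensemble take $\varphi=\mathbb E\,\varphi_h$, which is entire. If $u\in\mathbb C^N$ has the same first $N$ power sums as $z$, then $|u|_\infty\le C|z|_\infty$. So (F2) gives the required bound on $\tilde\varphi$.

We now integrate by parts in (1), using contours that avoid $V=0$. Separated contours were used for super-Jack orthogonality in [AHL].

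Keep $\nu=N\theta$. For a complex parameter $c$, put
$$S_c=\prod_i r_i^c\prod_j s_j^{-\kappa/\theta},\qquad d\mu_c=\prod_ir_i^c\,|\Delta(r)|^{2\theta}dr\,\prod_js_j^{p-N}\omega_R(ds),\qquad R>\max_i r_i.$$
For integrands holomorphic in $|s_j|>\max r_i$, the $s$-integral is independent of $R$, by Laurent expansion. So we may keep $R$ locally constant when differentiating in $r$. For estimates we take $R=1+\max r_i$, so that $|V|\ge1$.

*Growth.* Consider the Lipschitz functions
$$H_1=A|z|_\infty,\qquad H_2=\max_\sigma\operatorname{Re}\Big(-\sum_i r_{\sigma(i)}x_i\Big)+|s|_\infty|y|_1/\theta.$$
Let $\mathcal E_l$ consist of the $W$-invariant functions $F$ such that, for some $k$, the function $(V\prod z_a)^kF$ is entire and bounded by a polynomial times $e^{H_l}$. Then $\tilde\varphi\in\mathcal E_1$ and $J_0\in\mathcal E_2$.

By Cauchy's estimates, such bounds survive differentiation and exact division by linear forms. Hence $L_0$, $L$ and their conjugates by $S_c$ preserve each $\mathcal E_l$. On the contour, the hypothesis on $x$ gives $H_1+H_2\le C-\epsilon|r|_1$ for some $\epsilon>0$.

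*Green's formulas.* Put $w=\Delta(r)^{2\theta}\Delta(s)^{2/\theta}$. On each chamber of the contour, $d\mu_c$ is a constant multiple of $S_c\,w\,dr\,ds$. We have $L_0=w^{-1}\sum\partial_a\,w\,\nabla_a$, and $L$ has the same form with $wV^{-2}$ in place of $w$. For $F\in\mathcal E_1$, $G\in\mathcal E_2$ and large $\operatorname{Re}c$, it follows that
$$\int G\,S_c^{-1}L_0(S_cF)\,d\mu_c=\int(L_0G)F\,d\mu_c,\qquad
\int G\,S_c^{-1}L(S_cF)\,\frac{d\mu_c}{V^2}=\int(LG)F\,\frac{d\mu_c}{V^2}.$$
There is no contribution from infinity, by exponential decay. There is none from $r_i=0$, since $\operatorname{Re}c$ is large. There is none from the chamber walls, where $w$ vanishes and $F,G$ are regular.

Expand $\mathcal D$ by its definition. Move the powers of $L_0$ onto $J_0$, using $L_0J_0=\pi_2(x,y)J_0$. Then move the powers of $L$ onto $V^2J_0$. For large $\operatorname{Re}c$ this gives
$$\int J_0\,S_c^{-1}\mathcal D(S_c\tilde\varphi)\,d\mu_c=\int K\tilde\varphi\,\frac{d\mu_c}{V^2}.\tag{16}$$

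*Continuation.* The kernel $K$ is holomorphic off $V=0$, so the right side of (16) is holomorphic for $\operatorname{Re}c>-1$. By Corollary 5(b), the function $S_c^{-1}\mathcal D(S_c\tilde\varphi)$ has a pole of order at most $q$ on each hyperplane $r_i=0$. It is also polynomial in $c$. So the left side is holomorphic for $\operatorname{Re}c>q-1$.

Since $\kappa=\theta(N-p+1)+q-1>q-1$, identity (16) holds at $c=\kappa$. There, by (F4) and Theorem A, its left side equals $(-1)^d\,\Gamma_p(N\theta)\,Z/C_N$. This is (2). ∎

## 8. Proof of Theorem C

(i) With the stated repetitions,
$$Z=\prod_l\varepsilon_l^{Nq_0}\;\mathbb E\prod_{l=1}^k\prod_{i=1}^N\Big(\frac{y_l-\mathrm ih_i}{x_l-\mathrm ih_i}\Big)^{q_0}.$$
At $y=x$, the derivative $\partial_{y_l}$ produces the factor $q_0\sum_i(x_l-\mathrm ih_i)^{-1}$. The claim follows from
$$\sum_{\varepsilon=\pm1}\frac{\varepsilon}{\varepsilon\eta+\mathrm it}=\frac{2\eta}{\eta^2+t^2}\longrightarrow2\pi\delta(t).$$

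(ii) If the condition holds, divide by the leading powers of the surplus variables, send those variables to $+\infty$, and apply (i).

Suppose the condition fails. Let ϱ be the rectangle with $p+1$ rows of length $q+1$. By (F1), $P_\varrho(z)=0$. The substitution $\pi_l\mapsto X$ sends $P_\varrho$ to a nonzero multiple of
$$\prod_{i=0}^p\prod_{j=0}^q(\theta X-\theta i+j).$$
Let $k_0$ be the order of vanishing of this product at $X=0$. It is 1 for irrational θ, and $1+\min(\lfloor p/p_0\rfloor,\lfloor q/q_0\rfloor)$ for rational θ. In both cases $k_0\le k$. Hence $P_\varrho$ contains, with nonzero coefficient, a product $\pi_\mu$ of exactly $k_0$ power sums.

Choose a symmetric $g\in C_c^\infty(\mathbb R^N)$ such that $g|\Delta|^{2\theta}$ is a probability density. Let $\Phi_g$ be its characteristic function. Consider the real signed measure
$$\sigma=(P_\varrho(T)g)\,|\Delta|^{2\theta}dh.$$
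By (F2),
$$\int J_\theta(u,\mathrm ih)\,\sigma(dh)=P_\varrho(-\mathrm iu)\,\Phi_g(u).\tag{17}$$
In particular σ has total mass zero. The right side of (17) has a representative divisible by $P_\varrho$, whose supersymmetric extension is zero.

Choose a compactly supported probability law $\mathbb P=g_1|\Delta|^{2\theta}dh$, with $g_1$ smooth, symmetric and positive on the support of σ. For small $\epsilon>0$, the measure $\mathbb P+\epsilon\sigma$ is also a probability law. By Theorem A, the two laws have the same function $Z$.

Since $N\ge p+1$, the polynomial $P_\varrho(u)$ is not zero. Compare terms of degree $|\varrho|$ in (17). Among partitions λ of size $|\varrho|$, we find that $\int Q_\lambda\,d\sigma\ne0$ exactly for $\lambda=\varrho$.

Products of power sums are orthogonal for the scalar product in which $P_\lambda$ and $Q_\lambda$ are dual. Therefore
$$\int\pi_\mu\,d\sigma=\langle\pi_\mu,P_\varrho\rangle\int Q_\varrho\,d\sigma\ne0.$$
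But $\mathbb E\,\pi_\mu(h)$ is a moment of $R_{k_0}$, and $N^{k-k_0}R_{k_0}$ is a marginal of $R_k$. So the two laws have different $R_k$. ∎

## References

- [AHL] F. Atai, M. Hallnäs, E. Langmann, *Orthogonality of super-Jack polynomials and a Hilbert space interpretation of deformed Calogero–Moser–Sutherland operators*, arXiv:1802.02016.
- [AS] A. Alldridge, Z. Shaikh, *Superbosonisation via Riesz superdistributions*, arXiv:1301.6569.
- [BC] Yu. Berest, O. Chalykh, *Deformed Calogero–Moser operators and ideals of rational Cherednik algebras*, arXiv:2002.08691.
- [BF] T. H. Baker, P. J. Forrester, *Nonsymmetric Jack polynomials and integral kernels*, Duke Math. J. 95 (1998), 1–50.
- [BH] P. Bourgade, J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.
- [BR] D. Brennecken, M. Rösler, *The Dunkl–Laplace transform and Macdonald's hypergeometric series*, arXiv:2202.12164.
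- [D] P. Desrosiers, *Duality in random matrix ensembles for all β*, arXiv:0801.3438.
- [DEKV] A. Dubbs, A. Edelman, P. Koev, P. Venkataramana, *The beta-Wishart ensemble*, arXiv:1305.3561.
- [dJ] M. de Jeu, *The Dunkl transform*, Invent. Math. 113 (1993), 147–162.
- [DL] P. Desrosiers, D.-Z. Liu, *Selberg integrals, super hypergeometric functions and applications to β-ensembles of random matrices*, arXiv:1109.4659.
- [G] T. Guhr, *Arbitrary unitarily invariant random matrix ensembles and supersymmetry*, J. Phys. A 39 (2006), 13191.
- [GK] T. Guhr, H. Kohler, *Recursive construction for a class of radial functions II: superspace*, arXiv:math-ph/0012047.
- [Gl] G. Glaeser, *Fonctions composées différentiables*, Ann. of Math. 77 (1963), 193–209.
- [K] M. Kieburg, *On the Efetov–Wegner terms by diagonalizing a Hermitian supermatrix*, arXiv:1011.0836.
- [KGG] M. Kieburg, J. Grönqvist, T. Guhr, *Arbitrary rotation invariant random matrix ensembles and supersymmetry: orthogonal and unitary-symplectic case*, arXiv:0905.3253.
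- [KKG] M. Kieburg, H. Kohler, T. Guhr, *Integration of Grassmann variables over invariant functions on flat superspaces*, J. Math. Phys. 50 (2009), 013528.
- [KSG] M. Kieburg, H.-J. Sommers, T. Guhr, *Comparison of the superbosonization formula and the generalized Hubbard–Stratonovich transformation*, arXiv:0905.3256.
- [LSZ] P. Littelmann, H.-J. Sommers, M. R. Zirnbauer, *Superbosonization of invariant random matrix ensembles*, arXiv:0707.2929.
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [Mat] S. Matsumoto, *Averages of ratios of characteristic polynomials in circular β-ensembles and super-Jack polynomials*, arXiv:0805.3573.
- [R] M. Rösler, *Riesz distributions and Laplace transform in the Dunkl setting of type A*, arXiv:1905.09493.
- [SV1] A. N. Sergeev, A. P. Veselov, *Generalised discriminants, deformed Calogero–Moser–Sutherland operators and super-Jack polynomials*, Adv. Math. 192 (2005), 341–375.
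- [SV2] A. N. Sergeev, A. P. Veselov, *Dunkl operators at infinity and Calogero–Moser systems*, Int. Math. Res. Not. (2015).
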